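\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{csquotes}
\usepackage[capitalise]{cleveref}

\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde{\Omega}}
\newcommand{\coredict}{\ensuremath{\alpha}\textsc{-CoreDictator}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Lotteries for the Worse-Off: Optimal Randomized Metric Distortion\\ for Percentile and Rank-Weighted Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
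We determine the optimal metric distortion of \emph{randomized} voting rules for the standard objectives that give priority to badly served voters.

Our first family of objectives evaluates a candidate by the expected cost of the worst-off among $k$ random voters. It runs from the utilitarian objective ($k=1$) through the Gini social cost ($k=2$) to the egalitarian objective ($k\to\infty$). We show that the optimal distortion is exactly $3-2^{1-k}$ for every $k\ge2$. For the average cost of the worst-off $\beta$ fraction of the voters, it is exactly $\min(3,1+1/\beta)$ for every $\beta\le1/\sqrt2$. Maximal lotteries attain all of these bounds at once. Both results are cases of one formula, $1+2h$, where $h$ is the weight that the objective puts on the worse-off half of the voters. In both families, the formula holds if and only if $h\ge1/\sqrt2$. The utilitarian case remains open.

For the $\alpha$-percentile objective, we show that the optimal distortion is exactly $5-2\alpha$ for every $\alpha\in[1/2,1)$, and we attain it with a new polynomial-time rule. In particular, the optimum for the median is $4$, which closes the gap between $3$ and $4$ left by Anshelevich and Postl. Finally, although one deterministic rule is optimal for all percentiles, we show that no randomized rule is.
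\end{abstract}

\begin{displayquote}
\emph{The most certain test by which we judge whether a country is really free is the amount of security enjoyed by minorities.}

\hfill Lord Acton (The History of Freedom in Antiquity)
\end{displayquote}

\begin{displayquote}
\emph{The appointment of magistrates by lot is thought to be democratical, and the election of them oligarchical.}

\hfill Aristotle (Politics, Book IV)
\end{displayquote}

\section{Introduction}
\label{sec:intro}

A candidate who is good for the average voter may be very bad for a minority. A democracy that cares about this needs a way of judging outcomes that pays attention to the voters who lose, and a voting rule that does well by that standard. The \emph{metric distortion} framework \citep{ABEPS} makes the task precise. Voters and candidates lie in an unknown metric space, a voter's cost for a candidate is their distance, and the rule sees only the rankings induced by these costs. Its distortion is the worst-case ratio between the social cost of the winner and that of the best candidate. The choice of social cost function expresses how much the losers count.

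For deterministic rules, this choice makes surprisingly little difference. \citet{KK25} showed that \textsc{PluralityVeto} \citep{KK22}, which is optimal for the utilitarian objective, is also optimal for every percentile objective and for the egalitarian objective. Their rules with stronger veto rights for minorities do no better on any of these. They suggested that a finer objective may be needed to capture the protection of minorities, and they named randomized voting as a direction for further study.

Randomized rules are much less well understood. Their optimal utilitarian distortion is the central open problem of the area. It was conjectured to be $2$ \citep{GKM}, and is now known to lie between $2.1126$ \citep{CR} and $2.1248$ \citep{Cai}. For the median objective, the optimum has been known only to lie between $3$ and $4$ since the work of \citet{AP}. We find the exact optimum for two classes of objectives.

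\begin{itemize}[leftmargin=17pt]
\item \emph{Rank-weighted objectives} \citep{Weymark} average the voters' costs, with larger weights on larger costs. The \emph{$k$-Gini} cost \citep{DW} is the expected maximum cost among $k$ independently sampled voters. For $k=1$, it is the utilitarian cost. For $k=2$, it is the average cost multiplied by one plus the Gini coefficient of the costs. As $k\to\infty$, it tends to the egalitarian cost. The \emph{$\beta$-tail} cost is the average cost of the worst-off $\beta$ fraction of the voters.
\item The \emph{$\alpha$-percentile objective} \citep{ABEPS} is the smallest radius around the candidate that contains more than an $\alpha$ fraction of the voters. The median is the case $\alpha=1/2$.
\end{itemize}

\paragraph{Our Contributions}
In the following summary, ``optimal distortion'' refers to all randomized rules, all metrics, and arbitrarily many voters and candidates.

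\begin{theorem}\label{thm:summary}
The following results hold.
\begin{enumerate}[1.,itemsep=0pt,topsep=3pt]
\item For every $k\ge2$, the optimal $k$-Gini distortion is $3-2^{1-k}$. For real $k\ge1$, this formula holds if and only if $k\ge\log_2(2+\sqrt2)\approx1.77$.
\item The optimal $\beta$-tail distortion is $\min(3,1+1/\beta)$ if and only if $\beta\le1/\sqrt2$.
\item For every $\alpha\in[1/2,1)$, the optimal $\alpha$-percentile distortion is $5-2\alpha$.
\item For every rule and every $\alpha\in[1/2,1)$, the median distortion and the $\alpha$-percentile distortion add up to at least $22/3$. Hence no rule is optimal both for the median and for any $\alpha>5/6$.
\end{enumerate}
\end{theorem}

The first two results (\cref{sec:weighted}) come from one theorem on rank-weighted objectives. If the worse-off half of the voters carries weight $h$, then two voters with opposite rankings force distortion $1+2h$. For the utilitarian objective, this is the value $2$ that was conjectured to be optimal. Under a regularity condition on the weights, we characterize when $1+2h$ is the true optimum, and we show that maximal lotteries attain it whenever any rule does. Thus the analogue of the conjecture is true for every integer $k$ except $k=1$. We do not improve the bounds for $k=1$.

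For the third result (\cref{sec:percentile}), we introduce the rule \coredict. It discards the candidates who fail a matching test and lets a random voter choose among the rest. Its winner is always within a factor $5$ of the optimum, which is the best deterministic guarantee \citep{KK25}. With probability more than $\alpha$, the winner is within a factor $3$.

The fourth result (\cref{sec:tradeoff}) shows that the tension between majorities and minorities, which the percentile objectives do not detect for deterministic rules, appears under randomization. Serving every bare majority as well as possible is incompatible with serving every near-unanimous coalition as well as possible.

\paragraph{Related Work}
\citet{ABEPS} introduced metric distortion, for both the utilitarian and the percentile objectives. After progress by \citet{MW} and \citet{Kempe}, the optimal deterministic utilitarian distortion of $3$ was achieved by \citet{GHS}, and then with a simpler rule by \citet{KK22}. The deterministic optimum for the $\alpha$-percentile objective is $5$ for all $\alpha\in[1/2,1)$ \citep{ABEPS,KK25}.

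\citet{GKM} proposed to bound the sum of the $i$ largest costs for all $i$ at once, which controls every rank-weighted objective. \citet{GHK} showed that the resulting \emph{fairness ratio} is within an additive $2$ of the utilitarian distortion, and \citet{GHS} achieved fairness ratio $3$ deterministically. These results do not say what randomization can gain for a given objective.

The conjectured randomized utilitarian distortion of $2$ was refuted by \citet{CR} and \citet{PS}. \citet{CRWW} were the first to beat $3$ by a constant. Their bound was improved by \citet{Frank}, \citet{Ye}, \citet{Shah} and \citet{Cai}. For the median, \citet{AP} achieved distortion $4$ with a lottery over the uncovered set, and proved a lower bound of $3$. Our lower bound shows that their rule is optimal.

We use several tools from this literature. The \emph{biased metrics} of \cref{lem:biased} are due to \citet{CR}, and our strict lower bound for rank-weighted objectives uses metrics of the type in their lower bound. Maximal lotteries were introduced by \citet{Kreweras} and \citet{Fishburn}. \citet{CRWW} showed that their utilitarian distortion is $3$, and \cref{lem:ml} is a slight refinement of that argument. The idea of running random dictatorship on a pruned set of candidates also comes from \citep{CRWW}. Our pruning uses a symmetrized version of the bipartite graphs of \citet{MW} and \citet{Kempe}, analyzed with the vertex cover decomposition of \citet{NT}. Our percentile lower bound uses the same cyclic election as the deterministic one in \citep{KK25}, with a different metric.

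\section{Preliminaries}
\label{sec:prelims}

An election has a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$, and $S\succ_v c$ if $v$ prefers every member of $S$ to $c$. For $T\subseteq V$, let $\mu(T)=|T|/n$. A \emph{randomized rule} $f$ maps each election to a lottery over $C$.

As usual, metrics may put distinct points at distance $0$. A metric $d$ on $V\cup C$ is \emph{consistent} with the election if $a\succ_v b$ implies $d(v,a)\le d(v,b)$.

\subsection{Objectives and Distortion}

Let $\Omega:[0,1]\to\mathbb{R}_{\ge0}$ be continuous, concave and non-decreasing, with $\Omega(0)=0$. For $z\in\mathbb{R}_{\ge0}^V$ with sorted entries $z_{(1)}\ge\dots\ge z_{(n)}$, define
\[
\|z\|_\Omega=\int_0^\infty\Omega\big(\mu(\{v\mid z_v>t\})\big)\,dt
=\sum_{i=1}^n\Big(\Omega\big(\tfrac in\big)-\Omega\big(\tfrac{i-1}n\big)\Big)z_{(i)}.
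\]
The coefficients in the sum are non-negative and non-increasing. Hence $\|\cdot\|_\Omega$ is a maximum of linear functions, so it is monotone and satisfies the triangle inequality. Adding a constant $a\ge0$ to all entries increases it by $a\,\Omega(1)$.

We call $\Omega$ a \emph{weight function} if also $\Omega(1)=1$. Its \emph{rank-weighted cost} is $\cost^\Omega_d(c)=\|d(\cdot,c)\|_\Omega$. Thus $\Omega(u)$ is the total weight of the worst-off $u$ fraction of the voters. The $k$-Gini cost, for real $k\ge1$, has $\Omega(u)=1-(1-u)^k$. The $\beta$-tail cost, for $\beta\in(0,1]$, has $\Omega(u)=\min(u/\beta,1)$.

The \emph{$\alpha$-percentile cost} $\cost^\alpha_d(c)$ is the $q$-th smallest of the distances $d(v,c)$, where $q=\lfloor\alpha n\rfloor+1$.

\begin{definition}[Distortion]
For an objective $*\in\{\Omega,\alpha\}$, the distortion $\dist^*(f)$ is the infimum of all $\rho$ such that
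\[
\E_{w\sim f(\mathcal E)}[\cost^*_d(w)]\le\rho\cdot\min_{c\in C}\cost^*_d(c)
\]
for all elections $\mathcal E$ and all consistent metrics $d$. The \emph{optimal distortion} is $\opt^*=\inf_f\dist^*(f)$.
\end{definition}

\subsection{Biased Metrics}

Call a pair of vectors $x\in\mathbb{R}_{\ge0}^C$ and $e\in\mathbb{R}_{\ge0}^V$ \emph{admissible} if $x_c\le x_b+2e_v$ whenever $c\succeq_v b$. For such a pair, let
\[
y_v(c)=\min\{x_b\mid c\succeq_v b\},\qquad \hat d(v,c)=e_v+y_v(c).
\]
If $x_o=0$, then $\hat d(v,o)=e_v$ for all $v$. We include the short proof of the following lemma.

\begin{lemma}[after \citet{CR}]\label{lem:biased}
For every admissible pair, $\hat d$ extends to a consistent metric, and $\hat d(v,c)\ge x_c/2$ for all $v$ and $c$. Conversely, for every consistent metric $d$ and candidate $o$, the pair $x_c=d(c,o)$, $e_v=d(v,o)$ is admissible and satisfies $d(v,c)\le\hat d(v,c)$.
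\end{lemma}

\begin{proof}
The values $\hat d(v,\cdot)$ are non-decreasing down the ranking of $v$, and
\[
\max(e_v,\,x_c-e_v)\le\hat d(v,c)\le e_v+x_c.
\]
This gives $\hat d(v,c)\ge x_c/2$. It also gives
\[
\hat d(v,c)\le e_v+e_{v'}+\hat d(v',c)\le\hat d(v,c')+\hat d(v',c')+\hat d(v',c)
\]
for all $v,v',c,c'$. Hence the shortest-path metric of the complete bipartite graph with edge lengths $\hat d$ extends $\hat d$. For the converse, $c\succeq_v b$ implies $d(v,c)\le d(v,b)\le e_v+x_b$, and therefore $x_c\le e_v+d(v,c)\le x_b+2e_v$.
\end{proof}

\section{Rank-Weighted Metric Distortion}
\label{sec:weighted}

Fix a weight function $\Omega$, and define
\[
h=\Omega(1/2),\qquad
\rho_\Omega=\max_{0\le\delta\le1/2}\frac{1+h+\Omega(\delta)}{\Omega(1/2+\delta)}.
\]
The choices $\delta=1/2$ and $\delta=0$ show that
\begin{equation}\label{eq:rho}
\rho_\Omega\ge\max(1+2h,\;1+1/h)\ge1+\sqrt2>7/3.
\end{equation}
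Let $\sigma$ be the left derivative of $\Omega$ at $1/2$. The gap between $\Omega$ and its tangent at $1/2$ is measured by
\[
F(\lambda)=h-\frac{\sigma\lambda}{2}-\Omega\Big(\frac{1-\lambda}2\Big),\qquad \lambda\in[0,1].
\]

\begin{definition}[Regular Weights]
The weight function $\Omega$ is \emph{regular} if $h=1$, or if $F(\lambda)\le\lambda^{7/4}F(1)$ for all $\lambda\in[0,1]$.
\end{definition}

For a quadratic $\Omega$, we have $F(\lambda)=\lambda^2F(1)$. Roughly, the condition says that the curvature of $\Omega$ is not concentrated just to the left of $1/2$.

For candidates $a\ne b$, let $s(a,b)$ be the fraction of voters who prefer $a$ to $b$. Set $s(a,a)=1/2$, and extend $s$ bilinearly to lotteries. A \emph{maximal lottery} is a lottery $p$ with $s(p',p)\le1/2$ for all lotteries $p'$. One exists by the minimax theorem and can be found by linear programming.

\begin{theorem}\label{thm:weighted}
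Let $\Omega$ be a weight function.
\begin{enumerate}[(a),itemsep=0pt,topsep=3pt]
\item If $\Omega$ is regular, then every rule that returns a maximal lottery has distortion at most $\rho_\Omega$.
\item We have $\opt^\Omega\ge1+2h$, and the inequality is strict if $\rho_\Omega>1+2h$.
\end{enumerate}
Hence, for regular $\Omega$, we have $\opt^\Omega=1+2h$ if and only if $\rho_\Omega=1+2h$, and in that case maximal lotteries are optimal.
\end{theorem}

The first two parts of \cref{thm:summary} follow by a calculation, which we give in \cref{apx:families}.

\begin{corollary}\label{cor:families}
For the $k$-Gini and $\beta$-tail objectives, $\opt^\Omega=1+2h$ if and only if $h\ge1/\sqrt2$. In that case, maximal lotteries are optimal.
\end{corollary}

\subsection{Upper Bound}

Fix an election, a maximal lottery $p$, a consistent metric $d$, and an optimal candidate $o$. Let $x$, $e$, $y$ and $\hat d$ be given by the second part of \cref{lem:biased}. We compare $p$ with $o$ one distance scale at a time. For $t\ge0$, let
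\[
P=\{v\mid e_v>t\},\qquad I=\{c\mid x_c\le2t\},\qquad J=C\setminus I,\qquad L_c=\{v\mid I\succ_v c\}.
\]
We suppress the dependence on $t$. Note that $o\in I$, that $L_c=\emptyset$ for $c\in I$, and that $v\in L_c$ if and only if $y_v(c)>2t$.

Let $\gamma=\mu(P)$ and $\theta=p(J)$. Write $p_I$ and $p_J$ for $p$ conditioned on $I$ and on $J$. If $\theta>0$, define
\[
\ell=\E_{c\sim p_J}[\mu(L_c)],\qquad \delta=\E_{c\sim p_J}[\mu(P\cap L_c)],\qquad g=\gamma-\delta=\E_{c\sim p_J}[\mu(P\setminus L_c)].
\]

\begin{lemma}\label{lem:ml}
If $\theta>0$, then $\delta\le\ell\le1/2$ and $\theta\le2g$.
\end{lemma}

\begin{proof}
Clearly $\delta\le\ell$. A voter $v$ who prefers some $c\in J$ to $o$ has $2e_v\ge x_c>2t$ and is not in $L_c$. Hence $s(p_J,o)\le g$. If $\theta=1$, then $\ell\le s(o,p)\le1/2$ and $g\ge s(p,o)\ge1/2$, as required.

Suppose that $\theta<1$. From $\frac12\ge s(p_I,p)=\frac{1-\theta}2+\theta\,s(p_I,p_J)$, we get $\ell\le s(p_I,p_J)\le\frac12$. For $c\in J$ and $b\in I$, transitivity of the rankings gives $s(c,b)\le s(c,o)+s(o,b)$. Averaging, we obtain $s(o,p_I)\ge s(p_J,p_I)-g\ge\frac12-g$. Therefore
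\[
\tfrac12\ge s(o,p)\ge(1-\theta)\big(\tfrac12-g\big)+\theta(1-g)=\tfrac12-g+\tfrac\theta2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:weighted}(a)]
Write $\rho=\rho_\Omega$. The optimal cost is $\|e\|_\Omega=\int_0^\infty\Omega(\gamma)\,dt$.

First suppose that $h=1$, so that $\rho=3$. \Cref{lem:ml} and concavity give $\theta\le\min(1,2\gamma)\le\Omega(\gamma)$ for all $t$. Thus $\E_{c\sim p}[x_c]=2\int_0^\infty\theta\,dt\le2\|e\|_\Omega$. Since $\cost^\Omega_d(c)\le\|e\|_\Omega+x_c$, we are done. From now on, we assume the condition on $F$.

\medskip\noindent\emph{Step 1: Replacing the upper half of $\Omega$ by its tangent.}
Define
\[
\Xi(u)=\Omega\big(\min(u,\tfrac12)\big)-\sigma\min(u,\tfrac12),\qquad \xi=\Xi(\tfrac12)=F(1),\qquad \wt(u)=\Xi(u)+\sigma u.
\]
The functions $\Xi$, $\wt$ and $\Omega-\Xi$ are concave and non-decreasing, and they vanish at $0$. We have $\wt=\Omega$ on $[0,1/2]$, while on $[1/2,1]$ the function $\wt$ is linear with slope $\sigma\le2h$. It follows that $\Omega\le\wt\le2\Omega$. Regularity says that
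\begin{equation}\label{eq:regular}
\Xi\Big(\frac{1-\lambda}2\Big)\ge\big(1-\lambda^{7/4}\big)\,\xi\qquad\text{for all }\lambda\in[0,1].
\end{equation}
By \cref{lem:biased}, the vector $\hat d(\cdot,c)-x_c/2$ is non-negative. Hence
\[
\cost^\Omega_d(c)\le\frac{x_c}2+\Big\|\hat d(\cdot,c)-\frac{x_c}2\Big\|_\Omega
\le\frac{x_c}2+\Big\|\hat d(\cdot,c)-\frac{x_c}2\Big\|_{\wt}
=\|\hat d(\cdot,c)\|_{\wt}+\big(1-\wt(1)\big)\frac{x_c}2.
\]

\medskip\noindent\emph{Step 2: Separating the scales.}
We have
\[
\hat d(\cdot,c)=\int_0^\infty(\ind_P+2\cdot\ind_{L_c})\,dt
\qquad\text{and}\qquad
\frac{x_c}{2}=\int_0^\infty\ind[c\in J]\,dt.
\]
Moreover,
\[
\|\ind_P+2\cdot\ind_{L_c}\|_{\wt}=\wt(\mu(P\cup L_c))+\wt(\mu(L_c))+\wt(\mu(P\cap L_c)).
\]
The triangle inequality for $\|\cdot\|_{\wt}$ and Jensen's inequality now give $\E_{c\sim p}[\cost^\Omega_d(c)]\le\int_0^\infty B\,dt$, where
\[
B=(1-\theta)\,\wt(\gamma)+\theta\Big(\wt(\ell+g)+\wt(\ell)+\wt(\delta)+1-\wt(1)\Big).
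\]
If $\theta=0$, the second term is absent. It remains to show that $B\le\rho\,\Omega(\gamma)$ for every $t$.

\medskip\noindent\emph{Step 3: Bounding one scale.}
If $\theta=0$, the claim follows from $\wt\le2\Omega$. So let $\theta>0$. By \cref{lem:ml}, $\wt(\ell)\le h$ and $\wt(\delta)=\Omega(\delta)$.

If $g\ge1/2$, we use $\ell+g=\E_{c\sim p_J}[\mu(P\cup L_c)]\le1$. The factor multiplying $\theta$ in $B$ is then at most
\[
1+h+\Omega(\delta)\le\rho\,\Omega(\tfrac12+\delta)\le\rho\,\Omega(\gamma).
\]
Since also $\wt(\gamma)\le\rho\,\Omega(\gamma)$, the claim follows.

If $g<1/2$, then $\wt(\ell+g)\le\wt(\frac12+g)=\wt(1)-\sigma(\frac12-g)$. Thus $B\le G(\theta)$, where
\[
G(\tau)=(1-\tau)\,\wt(\gamma)+\tau\Big(\rho\,\Omega(\tfrac12+\delta)-\sigma(\tfrac12-g)\Big).
\]
The function $G$ is affine, $G(0)\le\rho\,\Omega(\gamma)$, and $\theta\le2g$. So it suffices to bound $G(\tau)$ at $\tau=2g$. At this point, $\tau\sigma(\frac12-g)=(1-\tau)\sigma g$, and therefore
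\[
G(\tau)=\tau\rho\,\Omega(\tfrac12+\delta)+(1-\tau)\big(\Xi(\gamma)+\sigma\delta\big).
\]
On the other hand, $\gamma=\tau(\frac12+\delta)+(1-\tau)\delta$, so concavity of $\Omega-\Xi$ gives
\[
\Omega(\gamma)\ge\Xi(\gamma)+\tau\big(\Omega(\tfrac12+\delta)-\xi\big)+(1-\tau)\sigma\delta.
\]
Let $\lambda=1-\tau$, so that $\gamma\ge g=(1-\lambda)/2$. The last two displays and \eqref{eq:regular} imply
\begin{align*}
\rho\,\Omega(\gamma)-G(\tau)
&\ge(\rho-\lambda)\,\Xi(\gamma)-\rho(1-\lambda)\,\xi\\
&\ge\xi\Big((\rho-\lambda)(1-\lambda^{7/4})-\rho(1-\lambda)\Big)
=\xi\lambda\Big(\rho-1-\lambda^{3/4}(\rho-\lambda)\Big).
\end{align*}
The derivative of $\lambda^{3/4}(\rho-\lambda)$ has the sign of $3\rho-7\lambda$, which is positive on $(0,1]$ by \eqref{eq:rho}. So this function is at most its value $\rho-1$ at $\lambda=1$. Hence $G(\tau)\le\rho\,\Omega(\gamma)$.
\end{proof}

\subsection{Lower Bounds}

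For a candidate $o$, let $d_o$ be the biased metric with $e_v=1$ for all $v$, $x_o=0$, and $x_c=2$ for all $c\ne o$. Each voter is at distance $3$ from the candidates she ranks below $o$, and at distance $1$ from the others. Thus $o$ has cost $1$, and each $c\ne o$ has cost $1+2\,\Omega(s(o,c))$.

\begin{proof}[Proof of \cref{thm:weighted}(b)]
Take two voters with opposite rankings of $m$ candidates. Any rule selects some candidate $o$ with probability at most $1/m$. Under $d_o$, all other candidates have cost $1+2h$. Letting $m\to\infty$ shows that $\opt^\Omega\ge1+2h$.

Now suppose that $\rho_\Omega>1+2h$. Then $h<1$, and the maximum defining $\rho_\Omega$ is attained at some point below $1/2$. By continuity, there are rational numbers $a>0$ and $\delta\ge0$ with $a+\delta<1/2$, and a number $R$, such that
\[
\frac{1+\Omega(a+\delta)+\Omega(\delta)}{\Omega(1-a)}>R>1+2h.
\]
Since $\Omega$ is concave and $\Omega(1)>h$, the number $\kappa=2(\Omega(1-a-\delta)-h)$ is positive.

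Consider an election with a candidate $c_0$ and a set $Z$ of $M$ further candidates. Three groups, making up fractions $a$, $\delta$ and $1-a-\delta$ of the voters, rank $c_0$ first, second and last, respectively. In each group, all orders of $Z$ are equally frequent. Suppose that a rule selects $c_0$ with probability $\pi$. We consider two metrics.

For the first, modify $d_{c_0}$ by setting $e_v=0$ on the first group. The pair $(x,e)$ remains admissible. Now $c_0$ has cost $\Omega(1-a)$, and every candidate in $Z$ has cost $1+\Omega(a+\delta')+\Omega(\delta')$, where $\delta'=\delta(1-1/M)$. For large $M$, the distortion is therefore at least $(1-\pi)R$.

For the second, take $d_o$ for some $o\in Z$ that is selected with probability at most $1/M$. The other members of $Z$ have cost $1+2h$, and $c_0$ has cost at least $1+2h+\kappa$. So the distortion is at least $1+2h+\kappa\pi-2/M$.

Letting $M\to\infty$, we conclude that
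\[
\opt^\Omega\ge\min_{\pi\in[0,1]}\max\big((1-\pi)R,\;1+2h+\kappa\pi\big)>1+2h.\qedhere
\]
\end{proof}

\section{Percentile Metric Distortion}
\label{sec:percentile}

Fix $\alpha\in[1/2,1)$, and let $q=\lfloor\alpha n\rfloor+1$, so that $n/2<q\le n$. We call a coalition $T\subseteq V$ \emph{large} if $|T|\ge q$.

\subsection{The Rule}

For an ordered pair $(w,c)$ of candidates, two voters $u$ and $v$ (possibly equal) are \emph{linked} if some candidate $b$ satisfies
\[
w\succeq_u b\succeq_v c\qquad\text{or}\qquad w\succeq_v b\succeq_u c.
\]
Let $H(w,c)$ be the bipartite graph on two copies of $V$ in which the left copy of $u$ and the right copy of $v$ are adjacent if and only if $u$ and $v$ are linked.

\begin{definition}[$\alpha$-Matching Core]
Candidate $c$ \emph{blocks} candidate $w$ if every matching in $H(w,c)$ has at most $2(n-q)$ edges. The \emph{$\alpha$-matching core} $K_\alpha$ is the set of candidates who are not blocked by any candidate.
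\end{definition}

The rule \coredict\ draws a uniformly random voter and elects her favorite candidate in $K_\alpha$. It needs $m^2$ bipartite matching computations, so it runs in polynomial time. \Cref{cor:descent} below shows that $K_\alpha\neq\emptyset$.

\begin{theorem}\label{thm:perc-upper}
Let $d$ be a consistent metric, and let $r=\min_c\cost^\alpha_d(c)$. The winner of \coredict\ always has $\alpha$-percentile cost at most $5r$. With probability at least $q/n>\alpha$, its cost is at most $3r$. In particular, the rule has distortion at most $5-2\alpha$.
\end{theorem}

For a coalition $T$ and a candidate $c$, let
\[
U(T,c)=\{b\in C\mid b\succeq_v c\text{ for some }v\in T\}.
\]
We want the winner to lie in $U(T,c)$ with probability at least $q/n$, for every large $T$ and every $c$. This is immediate if $c\in K_\alpha$, because then every dictator from $T$ picks a candidate in $U(T,c)$. The next lemma deals with the discarded candidates.

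\begin{lemma}\label{lem:descent}
If $c$ blocks $w$, then for every large coalition $T$, there is a large coalition $T'$ with $U(T',c)\subseteq U(T,w)\setminus\{w\}$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $H(w,c)$ has a vertex cover of size at most $2(n-q)$. For $i\in\{0,1,2\}$, let $V_i$ be the set of voters with exactly $i$ copies in the cover. Then $|V_1|+2|V_2|\le2(n-q)$, which implies
\[
|V_2|\le n-q\qquad\text{and}\qquad|V_0|-|V_2|\ge2q-n>0.
\]
If $u\in V_0$ is linked to $v$, then the cover must contain both copies of $v$. So no voter in $V_0$ is linked to a voter in $V_0\cup V_1$. By the definition of links, this means that
\begin{align}
U(V_0\cup V_1,c)&\succ_u w\quad\text{for all }u\in V_0,\label{eq:link1}\\
U(V_0,c)&\succ_v w\quad\text{for all }v\in V_0\cup V_1.\label{eq:link2}
\end{align}
Since $V_0\ne\emptyset$, \eqref{eq:link1} shows that $w\notin U(V_0\cup V_1,c)$. It therefore suffices to find a large $T'\subseteq V_0\cup V_1$ with $U(T',c)\subseteq U(T,w)$.

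If $T$ meets $V_0$, take $T'=V_0\cup V_1$. This coalition is large, and the inclusion follows from \eqref{eq:link1}.

Otherwise, take $T'=V_0\cup(T\cap V_1)$. This coalition is large because $|T'|\ge|V_0|+|T|-|V_2|>|T|$. Since $|T|\ge q>n-q\ge|V_2|$, the set $T\cap V_1$ is non-empty, so \eqref{eq:link2} gives $U(V_0,c)\subseteq U(T,w)$. Also by \eqref{eq:link2}, every voter in $T\cap V_1$ prefers $c$ to $w$. Hence $U(T\cap V_1,c)\subseteq U(T,w)$ as well.
\end{proof}

\begin{corollary}\label{cor:descent}
For every candidate $c$ and large coalition $T$, there are a candidate $c'\in K_\alpha$ and a large coalition $T'$ with $U(T',c')\subseteq U(T,c)$.
\end{corollary}

\begin{proof}
Among all pairs $(T',c')$ with $T'$ large and $U(T',c')\subseteq U(T,c)$, choose one that minimizes $|U(T',c')|$. Since $c'\in U(T',c')$, \cref{lem:descent} would give a smaller set if $c'$ were blocked.
\end{proof}

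\begin{proof}[Proof of \cref{thm:perc-upper}]
Let $o$ be an optimal candidate, and let $T$ consist of $q$ voters within distance $r$ of $o$. Every candidate $c$ has $\cost^\alpha_d(c)\le r+d(c,o)$.

Every $b\in U(T,o)$ is within distance $r$ of some voter in $T$. So $d(b,o)\le2r$, and $b$ has cost at most $3r$. Apply \cref{cor:descent} to $(T,o)$ to obtain $(T',c')$. Each dictator in $T'$ picks a candidate in $U(T',c')\subseteq U(T,o)$. Hence the cost is at most $3r$ with probability at least $q/n$.

Now let $w\in K_\alpha$ be arbitrary. If $T$ contained no linked pair for $(w,o)$, then the two copies of $V\setminus T$ would be a vertex cover of $H(w,o)$ of size $2(n-q)$, and $o$ would block $w$. So there are $u\in T$ and $b\in U(T,o)$ with $w\succeq_u b$. It follows that
\[
d(w,o)\le d(u,w)+r\le d(u,b)+r\le d(b,o)+2r\le4r,
\]
and $w$ has cost at most $5r$.
\end{proof}

\subsection{A Matching Lower Bound}

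For a coalition $T$ and a candidate $o$, define the nested sets $U_0=\{o\}$ and $U_{i+1}=\bigcup_{b\in U_i}U(T,b)$.

\begin{lemma}\label{lem:layers}
If $|T|=q$, then there is a consistent metric under which $o$ has $\alpha$-percentile cost $1$ and the following holds for each $i\in\{0,1,2\}$. If $U_i\succ_v c$ for some $v\in T$, then $c$ has cost at least $3+2i$.
\end{lemma}

\begin{proof}
Let $x_c=2\cdot|\{i\in\{0,1,2\}\mid c\notin U_i\}|$. Let $e_v=1$ for $v\in T$, and $e_v=7$ otherwise. For $v\in T$, the conditions $c\succeq_v b$ and $b\in U_i$ imply $c\in U_{i+1}$, so the pair $(x,e)$ is admissible. Under $\hat d$, the voters in $T$ are at distance at most $7$ from every candidate, and all other voters are at distance at least $7$. Hence the cost of $c$ is $1+\max_{v\in T}y_v(c)$. Finally, $y_v(o)=0$, and $U_i\succ_v c$ implies $y_v(c)\ge2(i+1)$.
\end{proof}

\begin{theorem}\label{thm:perc-lower}
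Every randomized rule has $\alpha$-percentile distortion at least $5-2\alpha$.
\end{theorem}

\begin{proof}
Take $n$ voters and $n$ candidates, where voter $i$ ranks $c_i\succ c_{i+1}\succ\dots\succ c_{i-1}$, with indices modulo $n$. Let $T=\{1,\dots,q\}$ and $o=c_q$. Then $U_1=\{c_1,\dots,c_q\}$. Voter $q$ ranks $o$ first, and voter $1$ ranks $U_1$ above all other candidates. By \cref{lem:layers}, there is a metric under which $c_q$ has cost $1$, the candidates $c_1,\dots,c_{q-1}$ have cost at least $3$, and the remaining $n-q$ candidates have cost at least $5$.

All $n$ cyclic shifts of this metric are consistent with the same election. Averaged over the shifts, every candidate has cost at least
\[
\frac{1+3(q-1)+5(n-q)}{n}=5-\frac{2(q+1)}n.
\]
Hence every lottery has at least this expected cost under some shift. The bound tends to $5-2\alpha$ as $n\to\infty$.
\end{proof}

\section{A Trade-Off Between Percentiles}
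\label{sec:tradeoff}

Unlike maximal lotteries, \coredict\ depends on the objective. We now show that some such dependence is unavoidable.

\begin{theorem}\label{thm:tradeoff}
For every randomized rule $f$ and every $\alpha\in[1/2,1)$,
\[
\dist^{1/2}(f)+\dist^\alpha(f)\ge22/3.
\]
\end{theorem}

In particular, a rule with the optimal median distortion of $4$ has distortion at least $10/3$ at every percentile, although the optimum tends to $3$ as $\alpha\to1$.

\begin{proof}
The candidates form four blocks $C_1,\dots,C_4$ of size $M$. There are $n=2N+1$ voters, who rank the blocks as follows:
\[
\begin{array}{l|l}
\text{a set $W$ of $N$ voters} & C_1\succ C_2\succ C_3\succ C_4\\
\text{a set $W'$ of $N-1$ voters} & C_3\succ C_4\succ C_1\succ C_2\\
\text{one voter $u$} & C_2\succ C_4\succ C_1\succ C_3\\
\text{one voter $u'$} & C_4\succ C_3\succ C_2\succ C_1
\end{array}
\]
Each of $W$ and $W'$ contains two voters who order every block in opposite ways. For the median, coalitions of size $N+1$ are large. For sufficiently large $N$, there is also a coalition $T_\alpha$ of size $\lfloor\alpha n\rfloor+1$ with $W\subsetneq T_\alpha\subseteq W\cup W'$.

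Let $p_i$ be the probability that $f$ selects a candidate in $C_i$. Choose $o_i\in C_i$ with probability at most $1/M$. We apply \cref{lem:layers} four times. Each time, the coalition contains a voter who ranks the block of $o$ first, as well as two voters who order this block in opposite ways. So every candidate other than $o$ has cost at least $3$.

\begin{enumerate}[1.]
\item Let $T=W\cup\{u\}$ and $o=o_2$. Then $U_1\subseteq C_1\cup C_2$ and $U_2\subseteq C_1\cup C_2\cup C_4$. The voters in $W$ rank $C_4$ last, and $u$ ranks $C_3$ last. Hence $\dist^{1/2}(f)\ge3+4p_3+2p_4-2/M$.
\item Let $T=W'\cup\{u,u'\}$ and $o=o_4$. Then $U_1\cap C_1=\emptyset$, and $u'$ ranks $C_1$ last. Hence $\dist^{1/2}(f)\ge3+2p_1-2/M$.
\item Let $T=T_\alpha$ and $o=o_1$. Then $U_1\cap C_2=\emptyset$, and the voters in $W'$ rank $C_2$ last. Hence $\dist^\alpha(f)\ge3+2p_2-2/M$.
\item Let $T=T_\alpha$ and $o=o_3$. Then $U_1\cap C_4=\emptyset$, and the voters in $W$ rank $C_4$ last. Hence $\dist^\alpha(f)\ge3+2p_4-2/M$.
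\end{enumerate}

Adding these inequalities with weights $1,2,2,1$ gives
\[
3\,\dist^{1/2}(f)+3\,\dist^\alpha(f)\ge18+4(p_1+p_2+p_3+p_4)-\frac{12}{M}=22-\frac{12}{M}.
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\section{Conclusion and Future Directions}
\label{sec:conclusion}

We determined the optimal randomized distortion for every percentile from the median upward, and for every Gini or tail objective that puts weight at least $1/\sqrt2$ on the worse-off half of the voters. The two classes behave differently. One classical rule is optimal for all of these Gini and tail objectives, whereas different percentiles can require different rules.

The main open problem is the range $h<1/\sqrt2$, which includes the utilitarian objective. The proof of \cref{thm:weighted}(b) shows what changes there. A candidate who is the first choice of just under half of the voters, and the last choice of the rest, must receive positive probability. Maximal lotteries give such a candidate none. Finding the optimum for $h$ slightly below $1/\sqrt2$ may be a useful step towards the utilitarian case. We also do not know whether the regularity condition in \cref{thm:weighted}(a) is needed.

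For percentiles, \cref{thm:tradeoff} gives one constraint on the guarantees that can be achieved together. It would be interesting to find all of them, and in particular to decide whether a single rule is optimal for all $\alpha$ sufficiently close to $1$.

\appendix
\section{The Gini and Tail Objectives}
\label{apx:families}

\begin{proof}[Proof of \cref{cor:families}]
If $h<1/\sqrt2$, then $\rho_\Omega\ge1+1/h>1+2h$, so $\opt^\Omega>1+2h$ by \cref{thm:weighted}(b). Now let $h\ge1/\sqrt2$. By \cref{thm:weighted}, it suffices to show that $\Omega$ is regular and that
\begin{equation}\label{eq:test}
1+h+\Omega(\delta)\le(1+2h)\,\Omega(\tfrac12+\delta)\qquad\text{for all }\delta\in[0,\tfrac12].
\end{equation}

\medskip\noindent\emph{The $\beta$-tail objective.}
Here $h=\min(1,1/(2\beta))$. Thus $1+2h=\min(3,1+1/\beta)$, and $h\ge1/\sqrt2$ is equivalent to $\beta\le1/\sqrt2$.

If $\beta\le1/2$, then $h=1$, so $\Omega$ is regular and the right side of \eqref{eq:test} equals $3$, which is at least the left side. If $\beta>1/2$, then $\Omega$ is linear on $[0,1/2]$, so $F=0$ and $\Omega$ is regular. The left side of \eqref{eq:test} is then affine in $\delta$ and the right side is concave, so it is enough to check the endpoints. At $\delta=1/2$ we have equality, and at $\delta=0$ the inequality reads $2h^2\ge1$.

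\medskip\noindent\emph{The $k$-Gini objective.}
Here $h=1-2^{-k}$. Thus $1+2h=3-2^{1-k}$, and $h\ge1/\sqrt2$ is equivalent to $2^k\ge2+\sqrt2$. In particular, $k>3/2$.

We have $F(\lambda)=2^{-k}\big((1+\lambda)^k-1-k\lambda\big)$. For $\lambda\in(0,1]$ and $z\in[0,1]$,
\[
1\le\frac{1+z}{1+\lambda z}\le\frac2{1+\lambda}\le\lambda^{-1/2}.
\]
Since $2-k\le1/2$, this gives
\[
\frac{F''(\lambda z)}{F''(z)}=\Big(\frac{1+z}{1+\lambda z}\Big)^{2-k}\le\lambda^{-1/4}.
\]
As $F(0)=F'(0)=0$, Taylor's formula yields
\[
F(\lambda)=\lambda^2\int_0^1(1-z)F''(\lambda z)\,dz\le\lambda^{7/4}F(1),
\]
so $\Omega$ is regular.

Finally, substitute $z=1-2\delta$ in \eqref{eq:test} and multiply by $2^k$. The inequality becomes
\[
(1+z)^k-1\ge(1+2h)\,z^k\qquad\text{for all }z\in[0,1].
\]
This is trivial for $z=0$. For $z>0$, we use that $(1+a)^k-a^k$ is non-decreasing in $a\ge0$. Taking $a=1/z\ge1$, we get
\[
\frac{(1+z)^k-1}{z^k}\ge2^k-1=\frac h{1-h}\ge1+2h,
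\]
where the last step is again equivalent to $2h^2\ge1$.
\end{proof}

\end{document}
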